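\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\cH{\mathcal H}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\e{\epsilon}
\def\del{\partial}
\def\Xo{X^\circ}
\def\tD{\tilde D}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Deformation spaces of log-symplectic manifolds]{Toric structure of deformation spaces of log-symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact K\"ahler log-symplectic manifolds whose polar divisor has normal crossings in codimension one, for instance is log canonical. Their deformations can be obstructed. We prove that every irreducible component of the reduced Kuranishi space is toric and maps onto a linear space of periods. Components remain toric in the presence of a transverse log-Lagrangian, which may have normal crossings. They need not be normal.
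\end{abstract}
\maketitle

Compact K\"ahler symplectic manifolds have unobstructed deformations, and by Voisin \cite{Vo} so do pairs consisting of such a manifold and a Lagrangian submanifold. Ran \cite{R1,R2} extended both facts to \emph{P-normal} Poisson manifolds, which are locally products of surfaces with smooth anticanonical curves. Outside this class obstructions appear \cite{MPS,R4}. The question then is what takes the place of unobstructedness: how singular can the deformation space be?

Let $(X,\Pi)$ be a holomorphic Poisson manifold of dimension $2n$. It is \emph{log-symplectic} if the Pfaffian $\Pi^n$ defines a reduced divisor $D$. Then $\Phi=\Pi^{-1}$ is a symplectic form on $\Xo=X\setminus D$. We call $(X,\Pi)$ \emph{nodal} if, away from a closed analytic set $Z\subset D$ of codimension $\geq3$ in $X$, the divisor $D$ is smooth or consists of two transverse smooth branches. Nothing is assumed along $Z$. The condition holds whenever $(X,D)$ is log canonical. It also holds whenever $D$ is normal, and for Hilbert schemes of surfaces with a smooth or nodal anticanonical curve.

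By a \emph{transverse log-Lagrangian} we mean a compact reduced subspace $Y\subset X$ with the following property. Near each point of $Y$ there are coordinates in which $D$ is a union of coordinate hyperplanes and $Y$ is a union of $n$-dimensional coordinate subspaces, each transverse to the strata of $D$ and isotropic for $\Phi$. The smooth ones are those of \cite{R2}. A \emph{Poisson-Lagrange} deformation of $(X,\Pi,Y)$ is one in which $(X,D,Y)$ is locally trivial along $Y$ and the branches of $Y$ stay isotropic. Our purpose is to prove

\begin{thm*}
Let $(X,\Pi)$ be a compact K\"ahler nodal log-symplectic manifold.\par
(i) Every irreducible component of the reduced Kuranishi space of $(X,\Pi)$ is the product of a smooth germ and the germ of an affine toric variety.\par
(ii) The same holds for the Poisson-Lagrange deformation space of $(X,\Pi,Y)$, for any transverse log-Lagrangian $Y$. If $\Pi$ is P-normal, this space is smooth.\par
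(iii) For any even $m$ and positive integers $p_1,\dots,p_m$, the toric variety
\[x_1^{p_1}y_1=x_2^{p_2}y_2=\dots=x_m^{p_m}y_m\]
occurs in (i), with $X$ projective of dimension $m+4$.
\end{thm*}

Toric varieties are not assumed normal, and by (iii) they cannot be. By (i), the normalization of each component has rational singularities, so no form of Murphy's law holds for this class. Theorem \ref{main} below is a more precise version of (i). The last assertion of (ii) is the Poisson analogue of Lehn's theorem on normal-crossing Lagrangians \cite{Le}, which was left open in \cite{R2}.

The closest earlier work is that of Matviichuk, Pym and Schedler \cite{MPS}, where $D$ has normal crossings everywhere. They show that the fibres of the period map on the formal deformation space are cut out by binomials, and they stratify that space by torus bundles over subvarieties of $H^2(\Xo)$. We use their computation of Poisson cohomology at double points, and (iii) globalizes one of their local models. Their method rests on normal forms, which are not available along our set $Z$. For normal $D$, Pym and Schedler \cite{PS} proved infinitesimal injectivity of the period map under a holonomicity hypothesis.

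Instead of normal forms we use the general member of a component. Its periods give the component an affine structure, in which the logarithms of the smoothing parameters of the nodes, multiplied by the biresidues, are linear functions. That linearity in periods forces toric equations at the boundary was discovered for strata of differentials on curves by Benirschke, Dozier and Grushevsky \cite{BDG}.

\section{Pr\'ecis of Poisson deformations}

\subsection{The Kuranishi space}
Let $\p=(\bigwedge^\bullet T_X,[\Pi,\cdot])$ be the Poisson complex, with $\O_X$ in degree $0$, and let $\g\subset\p$ be its part in positive degrees. For a deformation $X_A$ over an Artinian local algebra $A$, write $\p_A,\g_A$ for the relative complexes. Extensions of $X_A$ over the dual numbers $A[\delta]$ are classified by $\HH^2(\g_A)$. Two liftings along a small extension differ by an element of $\HH^2(\g)$ (see e.g. \cite{Na}). On a Stein open set, $\HH^2(\g)=\HH^2(\p)$.

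For compact $X$, the Poisson structures on the fibres of the Kuranishi family of $X$ are parametrized by a complex space. A minimal versal slice in it is the \emph{Kuranishi space} $(S,0)$ of $(X,\Pi)$. Its family $\mathcal X\to S$ is also versal at all points near $0$ \cite{Fl}.

\subsection{Nodes}
From now on $(X,\Pi)$ is compact, K\"ahler and nodal, and $U=X\setminus Z$. On $U$ the form $\Phi$ is logarithmic and nondegenerate as such. Its biresidue is constant, up to sign, along each component of the double locus of $D\cap U$. Let $\Sigma_1,\dots,\Sigma_r$ be the components where it is nonzero. These are the components along which $\Pi$ has corank $2$, so $r=0$ if $\Pi$ is P-normal.

We need the following case of \cite[Theorem 1.5]{MPS}.

\begin{lem}\label{mps}
On $U$, the map $\bigwedge^\bullet\Pi^\sharp$ embeds $\Omega^\bullet(\log D)$ in $\p$. The quotient has cohomology only in degree $2$. There it is $\bigoplus\L_i$, where $\L_i$ is a local system of rank one on $\Sigma_i$. Taking the normal component of a bivector embeds $\L_i$ in $\det N_{\Sigma_i}$.
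\end{lem}

This can also be checked by the K\"unneth formula. Locally on $U$, $\Pi$ is the product of a symplectic structure with at most two copies of $x\del_x\wedge\del_y$, or with one copy of $\lambda xy\,\del_x\wedge\del_y$.

By Scheja's theorem \cite{Sch}, $\cH^j_Z$ of a locally free sheaf vanishes for $j\le2$. Hence restriction from an open set $V$ to $V\cap U$ is bijective on $\HH^1(\p)$ and injective on $\HH^2(\p)$. The logarithmic complex on $V\cap U$ computes the cohomology of $V\setminus D$. So Lemma \ref{mps} gives $\HH^1(V,\p)=H^1(V\setminus D,\C)$ and an injection
\begin{equation}\label{inj}
\HH^2(V,\p)\hookrightarrow H^2(V\setminus D,\C)\oplus\bigoplus_i H^0(V\cap\Sigma_i,\L_i).
\end{equation}
For a first-order deformation, the first component is, up to sign, the variation of $[\Phi]$. The others record the smoothing of $D$ along the $\Sigma_i$.

\subsection{Coordinates on the Kuranishi space}\label{coord}
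Apply Weinstein's splitting theorem and the Morse lemma, both with parameters, near a point of $\Sigma_i$. The family becomes the product of a symplectic ball and a bidisc with form
\begin{equation}\label{node}
g(x,y,s)\,\frac{dx\wedge dy}{xy-\e_i(s)},\qquad g(0)\ne0,\quad \e_i\in\m_{S,0}.
\end{equation}
The ideal $(\e_i)$ is the annihilator in $\O_{S,0}$ of the relative singular locus of the Pfaffian divisor. It therefore does not depend on the chosen point of $\Sigma_i$.

Fix a subspace $E\subset H^2(X,\C)$ that maps isomorphically to $H^2(X,\O_X)$, for instance $H^{0,2}(X)$. The maps $H^j(X,\C)\to H^j(X,\O_X)$ are onto and factor through $\HH^j(X,\p)$. Hence
\[\HH^2(X,\p)=\HH^2(X,\g)\oplus E.\]
Classes in $E$ have no $\L_i$-component, so $E$ injects in $H^2(\Xo,\C)$ by \eqref{inj}. Put $H=H^2(\Xo,\C)/E$. Compact cycles in $\Xo$ persist in nearby fibres, and integrating $\Phi$ over them defines a holomorphic \emph{period map} $t:S\to H$. By \eqref{inj}, the map
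\begin{equation}\label{emb}
(\e,t):S\longrightarrow\C^r\times H
\end{equation}
is injective on the tangent space at $0$. It is therefore a closed embedding of germs.

\section{Deformations keeping the nodes}

Our goal in this section is the following.

\begin{prop}\label{keep}
Let $S'\subset S$ be the subspace $\e_1=\dots=\e_r=0$. Then $t:S'\to H$ is an isomorphism of germs.
\end{prop}

The difficulty is to extend classes across $Z$. Only general points of its components of codimension $3$ will matter.

\subsection{Codimension three}
Call an open ball $V\subset X$ \emph{logarithmic} if $H^2(V\setminus D,\C)$ is spanned by closed $2$-forms that are logarithmic on $V\cap U$. A small ball around a normal-crossing point is logarithmic.

\begin{lem}\label{three}
Let $x$ be a general point of a component of $Z$ of codimension $3$. Then at least one of the following holds.\par
(a) Small balls around $x$ are logarithmic.\par
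(b) There is a $1$-form $\eta$ near $x$ such that $\Pi^\sharp\eta$ vanishes on $Z$ and has positive eigenvalues on the normal space to $Z$ at $x$.
\end{lem}

\begin{proof}
Let $V$ be a small ball around $x$, and $\mu:\tilde V\to V$ the functorial embedded resolution of $D$. Let $F$ be the exceptional divisor and $\tD$ the smooth strict transform. We have $R^j\mu_*\O=0$ and $R^j\mu_*\Omega^1(\log F)=0$ for $j>0$. For the latter, note that at each blowup the cokernel of the pullback map on logarithmic $1$-forms is a sum of copies of $\O(-1)$ on the exceptional fibres. The residue sequence now embeds $R^1\mu_*\Omega^1(\log(F+\tD))$ in $R^1\mu_*\O_{\tD}$. If this last sheaf vanishes at $x$, then $\HH^2(\tilde V,\Omega^\bullet(\log(F+\tD)))$ is spanned by global closed $2$-forms, and (a) holds.

Assume then that $R^1\mu_*\O_{\tD}\ne0$ at $x$. Let $f$ be an equation of $D$. We claim:

\smallskip
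($*$) \emph{If $\xi$ is a vector field tangent to $D$ and vanishing on $Z$, then its three normal eigenvalues at $x$ and the number $(\xi f/f)(x)$ are positive integer multiples of a single complex number $c$.}
\smallskip

The semisimple part of $\xi$ generates an algebraic torus $\mathbb T$ acting on $\hat\O_{X,x}$, preserving $D$ and fixing $Z$ pointwise. Choose formal eigencoordinates $(x_1,x_2,x_3,z)$ with $Z=\{x_1=x_2=x_3=0\}$. Let $D_0$ and $\tD_0$ be the slices $z=0$ of $D$ and $\tD$.

Since $x$ is general, $\tD$ and its intersections with components of $F$ are submersive for $z$ along $\mu^{-1}(x)$. Moreover $\tD\cap\mu^{-1}(x)$ has dimension $\le1$. So $\tD_0$ resolves the surface $D_0$, and $H^1(\tD_0,\O)\ne0$ by base change and Nakayama's lemma. Thus some branch of $D_0$ has a non-rational normalization. This branch is singular, so it has embedding dimension $3$ and $\mathbb T$ acts faithfully on it.

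Suppose $\mathbb T$ contains a $\C^*$ whose weights on $x_1,x_2,x_3$ are neither all positive nor all negative. The invariants of the normalized branch then form a ring $\C[[s]]$, and each nonzero weight space is free of rank one over it. So the normalized branch is toric, hence rational, a contradiction. It follows that $\mathbb T$ is trivial, or is $\C^*$ with positive weights. Up to a unit $f$ is an eigenfunction, and its restriction to the slice is a nonzero element of the maximal ideal. This proves ($*$).

Consider the modular field $v=\Pi^\sharp(d\log f)$. It is holomorphic, it kills $f$, and $(\Pi^\sharp\eta)f/f=-\eta(v)$ for every $1$-form $\eta$. Since $x$ is general, $\Pi$ has constant rank along $Z$ near $x$. Also, either $v\notin\mathrm{im}\,\Pi^\sharp$ at $x$, or $v\in\mathrm{im}\,\Pi^\sharp$ along $Z$.

In the first case, choose $\eta$ in the kernel of $\Pi^\sharp$ along $Z$ with $\eta(v)=-1$ at $x$. By ($*$), it satisfies (b).

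We exclude the second case by an argument of the kind used for the Lipman-Zariski problem in \cite{SS}. Choose $\eta$ so that $\xi=v-\Pi^\sharp\eta$ vanishes on $Z$. At $x$ we have $\xi f/f=\eta(v)=\eta(\Pi^\sharp\eta)=0$. By ($*$), the linear part of $\xi$ is nilpotent. The flow of $\xi$ lifts through the blowups. At each step it acts unipotently on the projective fibre over a fixed point. So it has a fixed point there on the strict transform of $D$, again with nilpotent linear part. We obtain a point of $\tD$ at which $\xi$ pairs to zero with every $1$-form that is logarithmic along $F\cap\tD$.

On the other hand, $\alpha=\Res\Phi$ is a closed meromorphic $1$-form on $\tD$, with $\alpha(\Pi^\sharp\eta)=0$ and $\alpha(v)=\pm1$. Locally $\alpha=\sum a_j\,d\log y_j+dh$ with $h$ meromorphic. As $D$ is nodal, $h$ can have poles only on divisors that are exceptional over the normalization of $D$. The polar parts of $h$ therefore form a section of $\O_G(G)$, with $G$ effective and exceptional. Such a section vanishes, by Fujita's lemma \cite[Lemma 1-3-2]{KMM}. So $\alpha$ is logarithmic and $\alpha(\xi)=\pm1$, a contradiction.
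\end{proof}

\subsection{Lifting}

\begin{lem}\label{gauge}
Let $V$ be a logarithmic ball, with spanning forms $B_j$. Consider a deformation of $(V,\Pi)$ over an Artinian algebra $A$, in which $D$ is locally trivial along each $V\cap\Sigma_i$. It is isomorphic to the constant family $V$ with Poisson structure $(\Phi+\sum a_jB_j)^{-1}$, for some $a_j\in\m_A$.
\end{lem}

\begin{proof}
The inverse is holomorphic on $V\cap U$, hence on $V$, and its Pfaffian divisor is $D$. We use induction along small extensions. Lift the $a_j$ arbitrarily. The resulting deformation differs from the given one by a class with no $\L_i$-component. By \eqref{inj} this class is determined by its image in $H^2(V\setminus D)$. It can therefore be absorbed by changing the $a_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keep}]
We use a form of $T^1$-lifting \cite{R3}. Let $A$ be an Artinian quotient of $\O_{S',0}$ and let $\beta\in H^2(\Xo,A)$. By Lemma \ref{gauge}, $D_A$ has relative normal crossings on $U$. So the relative logarithmic complex turns $\beta$ into a class $\theta\in\HH^2(U,\p_A)$. The obstruction to extending $\theta$ to $X$ lies in
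\[\HH^3_Z(X,\p_A)=H^0(X,\mathcal C_A),\qquad
\mathcal C_A=\ker\big(\cH^3_Z(\O_{X_A})\to\cH^3_Z(T_{X_A/A})\big).\]
By Scheja's theorem, $\mathcal C_A$ has no sections supported in codimension $\geq4$. It suffices to show that the obstruction vanishes at the points of Lemma \ref{three}.

In case (a), trivialize as in Lemma \ref{gauge}. Then $\beta$ is locally an $A$-linear combination of the $B_j$. So $\theta$ is represented on $V\cap U$ by a bivector, and this extends to $V$.

In case (b) the stalk of $\mathcal C_A$ is zero. It is enough to see this for $A=\C$. An element $\delta$ of the stalk is killed by all Hamiltonian fields, hence by $\xi=\Pi^\sharp\eta$. As $s\to+\infty$, the flow $e^{-s\xi}$ converges to a holomorphic retraction onto $Z$. Any relative $3$-form $\omega$ for this retraction equals $L_\xi\omega'$, where $\omega'=\int_0^\infty(e^{-s\xi})^*\omega\,ds$. Hence
\[\Res(\delta\,\omega)=-\Res(\xi(\delta)\,\omega')=0.\]
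So all Laurent coefficients of $\delta$ vanish.

Thus $\theta$ extends to $X$. By induction on the length of $A$, the map $E\otimes A\to H^2(\O_{X_A})$ is onto. After subtracting an element of $E\otimes A$, the class $\theta$ therefore comes from $\HH^2(X,\g_A)$. The corresponding deformation over $A[\delta]$ keeps the nodes, because it is locally given on $U$ by logarithmic bivectors. By versality, every element of $H\otimes A$ is thus of the form $\del t$ for a derivation $\del:\O_{S',0}\to A$.

By \eqref{emb}, $t$ embeds $S'$ in $H$, say with ideal $J$. Taking $A=\O_{S',0}/\m^k$, we find that the partial derivatives of elements of $J$ lie in $J+\m^k$ for all $k$. So $J$ is a proper ideal stable under differentiation, and $J=0$.
\end{proof}

\section{Toric deformation spaces}

\subsection{Set-up and statement}
We keep the notations above and take $E=H^{0,2}(X)$. Let $W$ be an irreducible component of the reduced germ $S_{\rm red}$. Let $I$ be the set of $i$ such that $\e_i$ does not vanish identically on $W$.

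\begin{thm}\label{main}
There are a subtorus $T\subset(\C^*)^I$ and a linear subspace $H_W\subset H$ with the following property. After each $\e_i$ is multiplied by a suitable unit, $(\e,t)$ maps $W$ isomorphically onto the germ of $\bar T\times H_W\subset\C^I\times H$ at $(0,t(0))$.
\end{thm}

This implies part (i) of the Theorem in the introduction.

We will apply Proposition \ref{keep} to the fibres $X_s$ with $s$ near $0$. They are K\"ahler, and $E$ still maps isomorphically to $H^2(\O_{X_s})$. They are also nodal. Indeed, near $U$ their Pfaffian divisors have only nodes, by \eqref{node} along the $\Sigma_i$ and by Lemma \ref{gauge} elsewhere. The remaining singular points form an analytic set in a small neighborhood of $Z$, whose dimension is therefore at most $\dim Z$.

\subsection{Proof}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: logarithms as periods.}
In the bidisc \eqref{node}, write $g=\sum g_{jk}(s)x^jy^k$ and fix a small $\rho>0$. The integral of $\Phi$ over the torus $|x|=|y|=\rho$ is $(2\pi\sqrt{-1})^2b_i$, where $b_i=\sum_j g_{jj}\e_i^j$. This torus bounds in $X$. So $b_i=b_i(t)$ is a linear function on $H$, and it is nonzero at $t(0)$.

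Let $\gamma_i$ be the difference of the loops $\{x=\rho,\,|y|=\rho\}$ and $\{y=\rho,\,|x|=\rho\}$. If $\e_i(s)\neq0$, then $\gamma_i$ bounds a cylinder $C_i$ in $X_s^\circ$. To construct it, take a thin tube around a path in the curve $xy=\e_i$ from $y=\rho$ to $x=\rho$, and add annuli in those two lines. The annuli contribute nothing to the integral of $\Phi$. By the residue formula, the tube contributes $2\pi\sqrt{-1}$ times $\pm\int g\,dx/x$. With a suitable orientation this gives
\begin{equation}\label{cyl}
\frac1{2\pi\sqrt{-1}}\int_{C_i}\Phi
=b_i\log\frac{\e_i}{\rho^2}
+\sum_{j\ne k}g_{jk}\frac{\e_i^j\rho^{k-j}-\e_i^k\rho^{j-k}}{j-k}.
\end{equation}
The right side is $b_i\log\e_i$ plus a holomorphic function on $S$. We orient $\gamma_i$ as $\del C_i$.

Let $R\subset\C^I$ be the space of $a$ such that $\sum a_i\gamma_i=0$ in $H_1(\Xo,\C)$. Choose chains $c_a$ in $\Xo$ with these boundaries, depending linearly on $a$. Transport them to nearby fibres, keeping their boundaries on the $\gamma_i$. Then $\int_{c_a}\Phi$ is holomorphic on $S$, being a period of $\Phi$ relative to complex annuli that vary holomorphically. Where all $\e_i$, $i\in I$, are nonzero,
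\[z_a=\sum a_iC_i-c_a\]
is a cycle in $X_s^\circ$. Since $E$ injects in $H^2(\Xo)$, we may change $c_a$ by cycles so that $E$ vanishes on $z_a$.

By \eqref{cyl}, the period of $z_a$ is $2\pi\sqrt{-1}\sum a_i(b_i\log\e_i+h_i)$, for some holomorphic functions $h_i$ independent of $a$. Replace $\e_i$ by $\e_ie^{h_i/b_i}$, and put
\[y_i=b_i(t)\log\e_i\qquad(i\in I).\]
Then for $a\in R$, the period of $z_a$ is $2\pi\sqrt{-1}\sum a_iy_i$.

\emph{Step 2: linearity.}
Let $W^*\subset W$ be the set of smooth points of $S_{\rm red}$ where all $\e_i$, $i\in I$, are nonzero. We may assume it is connected. Choose $w\in W^*$ near $0$. Apply Proposition \ref{keep} to $X_w$. The smooth family it provides is induced by a map to $(S,w)$, and this map lands in $W$. Hence the period map
\[(W,w)\longrightarrow H^2(X_w^\circ,\C)/E\]
is a submersion. By Step 1, the map $(y|_R,t)$ to $R^*\times H$ is the composite of this submersion with a linear map. Its image is therefore open in a linear subspace of $R^*\times H$. Let $L\subset\C^I\times H$ be the preimage of that subspace. Near $w$, $(y,t)$ is an immersion of $W$ in $L$, by \eqref{emb}.

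We claim that it is a local isomorphism. It suffices to show that the image of its differential contains $R^\perp\times0$. An element of $R^\perp$ is the vector of values on the $\gamma_i$ of a class in $H^1(\Xo,\C)=\HH^1(X,\p)$. Classes from $H^1(X,\C)$ vanish on the $\gamma_i$ and map onto $H^1(\O_X)$. So we may take the class to be $[\iota_\zeta\Phi]$, with $\zeta$ a Poisson vector field on $X$.

By versality, $\zeta$ extends to a vector field on $\mathcal X$ that preserves the relative Poisson structure. This field covers a vector field $\bar\zeta$ on $S$, which vanishes at $0$ and is necessarily tangent to $W$. Its flow preserves periods, so $\bar\zeta t=0$ and $\bar\zeta y\in R^\perp$. By Stokes' theorem, $\bar\zeta\int_{C_i}\Phi$ is an integral over $\gamma_i$. It is holomorphic on $S$, with value $\pm\int_{\gamma_i}\iota_\zeta\Phi$ at $0$. Since $\bar\zeta(0)=0$, the holomorphic terms in \eqref{cyl} contribute nothing at $0$. Thus the limits at $0$ of the vectors $\bar\zeta y$ span $R^\perp$. So do their values at $w$, for $w$ near $0$. This proves the claim.

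\emph{Step 3: the torus.}
Let $H_W$ be the image of $L$ in $H$, and let $K=L\cap(\C^I\times0)$. Then $\dim W=\dim K+\dim H_W$. Write $b(t)$ for the diagonal matrix with entries $b_i(t)$, and put $K_t=b(t)^{-1}K$.

The relation $(y,t)\in L$ persists under analytic continuation in $W^*$. Take an arc in $W$ through $0$ that otherwise lies in $W^*$, and let $\nu_i>0$ be the order of $\e_i$ along it. Continuation once around the arc adds $2\pi\sqrt{-1}\,b(t)\nu$ to $y$. Hence $b(t)\nu\in K$ on an open subset of $W^*$, and so for all $t\in H_W$. That is, $\nu\in K_t$.

Represent $W$ as a closed analytic subset of the product of a polydisc $\{|\e_i|<r\}$ and a ball around $t(0)$. Let $B$ be the intersection of this ball with $H_W$. Consider the manifold
\[\Lambda=\{(u,t):\ t\in B,\ \ (b(t)u,t)\in L,\ \ \mathrm{Re}\,u_i<\log r\}.\]
Its fibre over $t$ is a convex open subset of an affine space $u_0(t)+K_t$, with $u_0$ holomorphic. The fibre is nonempty because $\nu\in K_t$. So $\Lambda$ is connected. By Step 2, the map $(u,t)\mapsto(e^u,t)$ sends an open subset of $\Lambda$ into $W$. It therefore sends all of $\Lambda$ into $W$.

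For general $t\in B$, the fibre $W_t$ has dimension at most $\dim K$. It contains the part of the coset $e^{u_0(t)}\exp K_t$ that lies in the polydisc. This coset is stable under the $\C^*$-action with positive weights $\nu$. So if a holomorphic function vanishes on it near $0$, so do the weighted homogeneous components of that function, and these are polynomials. Hence $W_t$ contains the germ at $0$ of the Zariski closure of the coset. It follows that $\exp K_t$ has the same dimension as its Zariski closure. Thus it is a subtorus, and $K_t$ is defined over $\mathbb Q$.

There are only countably many rational subspaces, and $K_t$ depends holomorphically on $t$. So $K_t$ is constant; let $T=\exp K_t$. Replace $\e$ by $e^{-u_0(t)}\e$. Then $W$ contains the germ of $\bar T\times H_W$. Both have dimension $\dim K+\dim H_W$ and $W$ is irreducible, so they are equal.
\end{proof}

\subsection{Log-Lagrangians}
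Let $Y$ be a transverse log-Lagrangian and $Y^\circ=Y\setminus D$. Let $H_Y$ be the kernel of the restriction map $H\to H^2(Y^\circ,\C)/\mathrm{im}\,E$.

\begin{prop}\label{lag}
The Poisson-Lagrange deformation space of $(X,\Pi,Y)$ is smooth over the subspace $t^{-1}(H_Y)\subset S$.
\end{prop}

By Theorem \ref{main}, the reduction of $t^{-1}(H_Y)$ is the union of the germs $\bar T\times(H_W\cap H_Y)$. If $\Pi$ is P-normal, then $S=S'$ and $t^{-1}(H_Y)$ is smooth by Proposition \ref{keep}. So Proposition \ref{lag} implies part (ii) of the Theorem in the introduction.

\begin{proof}
Let $\tilde\Omega^\bullet$ be the quotient of $\Omega^\bullet_X(\log D)$ by the forms that vanish on every branch of $Y$. Locally $Y$ is the product of a cone and a polydisc, with $D$ coming from the polydisc. Contracting the cone shows that $\tilde\Omega^\bullet$ computes $H^\bullet(Y^\circ,\C)$.

The space $Y$ is K\"ahler with Du Bois singularities, so $H^1(Y,\C)\to H^1(\O_Y)$ is onto \cite{De,DB}. Hence $\HH^2(\tilde\Omega^{\geq1})$ is the kernel of $H^2(Y^\circ,\C)\to H^2(\O_Y)$. This kernel meets the image of $E$ in zero. Indeed, let $\omega$ be a holomorphic $2$-form on $X$ such that $\bar\omega$ dies in $H^2(\O_Y)$. By Hodge theory, $\omega$ vanishes on the normalization of $Y$. So $[\omega]$, and with it $[\bar\omega]$, vanishes in $H^2(Y,\C)$.

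The branches of $Y$ are isotropic and transverse to the double locus, so all biresidues vanish near $Y$. By Lemma \ref{gauge}, $(X,D)$ is therefore locally trivial along $Y$ in every Poisson deformation.

Let $A\to A'$ be a small extension with one-dimensional kernel. Let $X_A$ be a deformation with periods in $H_Y$, and let $Y_{A'}\subset X_{A'}$ be a Poisson-Lagrange deformation. Choose trivial local liftings $Y_\alpha$ of $Y_{A'}$. On overlaps they differ by logarithmic vector fields $\xi_{\alpha\beta}$, well defined modulo fields tangent to $Y$. Contraction with $\Phi$ identifies the sheaf of these classes with $\tilde\Omega^1$. The obstruction to a Poisson-Lagrange lifting is thus
\[o=\big[\Phi_A|_{Y_\alpha},\ \iota_{\xi_{\alpha\beta}}\Phi\big]\in\HH^2(\tilde\Omega^{\geq1}).\]

The image of $o$ in $H^2(Y^\circ)$ is $\pm[\Phi_A]|_{Y^\circ}$. To see this, work off $D$ and choose $\lambda_\alpha$ and $g_{\alpha\beta}$, vanishing on $Y_{A'}$, with $d\lambda_\alpha=\Phi_A$ and $dg_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$. The cochain
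\[\big(\lambda_\alpha|_{Y_\alpha},\ \ g_{\alpha\beta}|_{Y_\alpha}+\iota_{\xi_{\alpha\beta}}\lambda_\beta\big)\]
makes $o$ cohomologous, up to sign, to the \v Cech coboundary of $g$, which represents $[\Phi_A]$.

Since the periods lie in $H_Y$, the class $o$ lies in the image of $E$. Hence $o=0$. Conversely, the periods of any Poisson-Lagrange deformation clearly lie in $H_Y$.
\end{proof}

\subsection{An example}
We now prove part (iii). The local mechanism is the resonance found in \cite{MPS}: smoothing two edges of a triple locus can force the third edge to smooth at higher order. We place $m$ such triple loci along one edge.

\emph{The manifold.} Let $N_0$ be the lattice with basis $u,v,a_1,\dots,a_m$. Choose an integral skew form $B$ on it with
\[B(u,v)=B(a_j,v)=1,\qquad B(u,a_j)=p_j,\qquad B(a_j,a_l)\equiv p_l-p_j \pmod{p_jp_l}.\]
As $m$ is even, the Pfaffian is a nonzero polynomial in the $B(a_j,a_l)$. So we may take $B$ nondegenerate.

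Put $k=\max p_j$, $u'=-u-kv$ and $v'=-v$. The rays $u,v,u',v'$ define a Hirzebruch surface. Choose a smooth projective fan in $N_0/\langle u,v\rangle$ in which the $a_j$ span rays, no two of them in a common cone. A suitable blowup of $\P^m$ will do. Lift each of its other rays to a vector $c\in N_0$. This defines a projective toric bundle $X'$ of Hirzebruch surfaces.

Let $X=X'\times\P^1\times\P^1$, with additional rays $\pm z_1,\pm z_2$. Let $d:N_0\to\Z$ take the value $1$ on the basis. Extend $B$ by
\[B(z_1,\cdot)|_{N_0}=\tau_1d,\qquad B(z_2,\cdot)|_{N_0}=\tau_2d,\qquad B(z_1,z_2)=\tau_3,\]
with the $\tau_i$ algebraically independent. We view lattice vectors as invariant vector fields, and define the invariant bivector $\Pi$ by $\iota_{B(\cdot,e)}\Pi=e$. Then $(X,\Pi)$ is log-symplectic, $D$ is the toric boundary, and $E=0$. For a character $\chi^w$ we have
\begin{equation}\label{lie}
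L_{\chi^we}\Pi=\chi^w\,\iota_w\Pi\wedge e.
\end{equation}

For a $2$-cone $\{e,e'\}$ with $B(e,e')\ne0$, put $w_{ee'}=B(\cdot,e-e')/B(e,e')$. By \eqref{lie}, the local system $\L$ on the corresponding double locus is generated by the possibly multivalued cocycle $\chi^{w_{ee'}}e\wedge e'$. The following weights are integral, vanish on $z_1,z_2$, and take the values
\[
\begin{array}{c|ccccc}
 &u&v&a_j&u'&v'\\ \hline
w_{ua_j}&-1&0&-1&1&0\\
w_{a_jv}&p_j-1&-1&-1&k-p_j+1&1\\
w_{uv}&-1&-1&-p_j-1&k+1&1
\end{array}
\]
Moreover $w_{uv}=p_jw_{ua_j}+w_{a_jv}$.

Add large multiples of $u'$ to the lifts $c$. We can thereby arrange that these weights are nonnegative on every $c$. We can also arrange that $d$ takes distinct negative values on $u'$, $v'$ and the various $c$. Then every other $w_{ee'}$ takes a transcendental value, so its local system has no global section. The generator for $\{u,v\}$ has a pole along $D_{a_j}$, so it is not the normal component of a holomorphic bivector there. By \eqref{inj}, the fibre $F=t^{-1}(t(0))\subset S$ is therefore embedded in $\C^{2m}$ by the functions $\e_{ua_j},\e_{a_jv}$.

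\emph{The local model.} Fix $j$ and drop it from the notation. Put $\theta=\chi^{w_{ua}}$ and $\phi=\chi^{w_{av}}$. For formal parameters $x,y$ let
\[\Pi_{x,y}=\Pi+\frac xp\,\theta\,u\wedge a+y\,\phi\,a\wedge v.\]
This bivector is regular on $X_j=X\setminus\bigcup_{l\ne j}D_{a_l}$. The operator $\exp(-xL_{\theta u})$ fixes $v$, and acts by
\begin{gather*}
\theta\mapsto\frac{\theta}{1-x\theta},\qquad \phi\mapsto\phi(1-x\theta)^{p-1},\qquad u\mapsto(1-x\theta)u,\\
a\mapsto a-x\theta u,\qquad \Pi\mapsto\Pi-\frac xp\,\theta\,u\wedge a.
\end{gather*}
By \eqref{lie}, it takes $\Pi_{x,y}$ to
\[\Pi+y\phi(1-x\theta)^{p-1}(a-x\theta u)\wedge v=\Pi+L_{\phi Gv}\Pi,\qquad G=y(1-x\theta)^p.\]
For polynomials $G_1,G_2$ in $\theta$ one has $L_{\phi G_1v}L_{\phi G_2v}\Pi=0$. So applying $\exp(-L_{\phi Gv})$ returns $\Pi$. Hence $\Pi_{x,y}$ is Poisson and has constant periods.

Now let $G_0$ be $G$ without its term in $\theta^p$. Applying $\exp(-L_{\phi G_0v})$ instead gives
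\begin{equation}\label{common}
\Pi+(-x)^py\,\chi^{w_{uv}}\,u\wedge v.
\end{equation}
By the table, the fields $\theta u$ and $\phi G_0v$ are regular on $X_0=X\setminus\bigcup_lD_{a_l}$. So $\Pi_{x,y}$ is isomorphic to \eqref{common} on $X_0$.

Near a general point of $D_u\cap D_a\cap D_v$, let $f_u,f_a,f_v$ be equations of the three divisors. Up to units in the coefficients, the Pfaffian of $\Pi_{x,y}$ is $f_uf_af_v+xf_v+yf_u^p$. Its critical values along the three edges give
\begin{equation}\label{ideals}
(\e_{ua})=(x),\qquad(\e_{av})=(y),\qquad(\e_{uv})=(x^py).
\end{equation}

\emph{The component.} Let $P$ be the formal germ $(-x_1)^{p_1}y_1=\dots=(-x_m)^{p_m}y_m$. It is a reduced irreducible complete intersection. The $X_j$ cover $X$, and any two meet in $X_0$. Over $P$ the models $\Pi_{x_j,y_j}$ glue through their common form \eqref{common}. This gives a map $P\to\hat F$, which is a closed embedding by \eqref{ideals}.

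Conversely, consider the family over an Artinian subspace of $F$, on a small ball around a general point of $D_u\cap D_{a_j}\cap D_v$. It is induced from $\Pi_{x,y}$. The proof is the induction of Lemma \ref{gauge}: by \eqref{inj}, two liftings with constant periods differ by a combination of $\theta\,u\wedge a$ and $\phi\,a\wedge v$. So by \eqref{ideals}, all the functions $\e_{ua_j}^{p_j}\e_{a_jv}$ generate the same ideal on $F$. After the $\e_{a_jv}$ are rescaled by units, this embeds $\hat F$ in $P$.

A surjective endomorphism of a Noetherian ring is bijective. Hence $\hat F\cong P$, and the last embedding identifies $F$ with the germ in (iii). Let $W$ be a component of $S_{\rm red}$ containing $F$. By Theorem \ref{main}, $W\cong F\times H_W$. This proves (iii).

For $m=2$ and $p_1,p_2\ge2$, the component is singular in codimension one, so it is not normal.

\begin{rem}
Theorem \ref{main} concerns the reduced components. We do not determine the nilpotent structure of $S$, nor exactly which toric varieties occur. The case where $D$ has worse than nodal singularities in codimension one also remains open.
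\end{rem}

\begin{thebibliography}{99}
\bibitem{BDG} F. Benirschke, B. Dozier and S. Grushevsky, \emph{Equations of linear subvarieties of strata of differentials}, arXiv:2011.11664.
\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IHES \textbf{44} (1974).
\bibitem{DB} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).
\bibitem{Fl} H. Flenner, \emph{Ein Kriterium f\"ur die Offenheit der Versalit\"at}, Math. Z. \textbf{178} (1981).
\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987).
\bibitem{Le} C. Lehn, \emph{Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds}, arXiv:1112.1887.
\bibitem{MPS} M. Matviichuk, B. Pym and T. Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.
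\bibitem{Na} Y. Namikawa, \emph{Flops and Poisson deformations of symplectic varieties}, Publ. RIMS \textbf{44} (2008).
\bibitem{PS} B. Pym and T. Schedler, \emph{Holonomic Poisson manifolds and deformations of elliptic algebras}, arXiv:1707.06035.
\bibitem{R3} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. \textbf{1} (1992).
\bibitem{R1} Z. Ran, \emph{Deformations of holomorphic pseudo-symplectic Poisson manifolds}, Adv. Math. \textbf{304} (2017).
\bibitem{R2} Z. Ran, \emph{Deformations of log-Lagrangian submanifolds of Poisson manifolds}, arXiv:1311.2656.
\bibitem{R4} Z. Ran, \emph{Complexes, residues and obstructions for log-symplectic manifolds}, arXiv:2103.01392.
\bibitem{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. \textbf{144} (1961).
\bibitem{SS} D. van Straten and J. Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985).
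\bibitem{Vo} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex Projective Geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992).
\end{thebibliography}
\end{document}
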